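\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\rT}{\mathrm T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\dlen}{\mathrm d_{\mathrm{len}}}
\newcommand{\dgh}{\mathrm d_{\mathrm{GH}}}
\newcommand{\dghp}{\mathrm d_{\mathrm{GHP}}}
\newcommand{\dH}{\mathrm d_{\mathrm H}}
\newcommand{\dP}{\mathrm d_{\mathrm P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
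\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Sharp conditions and exact rates for inhomogeneous R\'emy trees]
{Sharp conditions and exact rates for scaling limits of inhomogeneous R\'emy trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random trees grown by repeatedly subdividing a uniformly chosen edge and
attaching $a_n$ leaves to the vertex created at step $n$. For an arbitrary sequence
$(a_n)$, we give an explicit necessary and sufficient condition for the rescaled trees
to converge almost surely in the Gromov--Hausdorff--Prokhorov sense. For a class of
bounded sequences that includes R\'emy's algorithm and the models of Ross and Wen, we
also find the exact speed of convergence. The distance to the limit satisfies a
distributional limit theorem, expressed through Brownian motion indexed by the limit
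tree, and a law of the iterated logarithm with an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A random tree that is grown one step at a time can settle down to a limiting shape once
distances are rescaled. When this happens almost surely, two questions familiar from the
strong law of large numbers arise. For exactly which growth rules does a limit exist? How
far from its limit is the tree after $n$ steps? This paper addresses both questions for
inhomogeneous versions of R\'emy's algorithm. Trees are compared in the Gromov--Hausdorff
(GH) and Gromov--Hausdorff--Prokhorov (GHP) metrics, which are recalled in
Section~\ref{sec:gh}.

We begin with some terminology; see Evans \cite{Evans} for background. A \emph{real tree}
is a geodesic metric space in which any two points $x,y$ are joined by a unique arc
$[x,y]$. A point is a \emph{leaf} if its complement is connected, and a \emph{branch
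point} if its complement has at least three components. In a rooted tree, $x\wedge y$ is
the last common point of the paths from the root to $x$ and to $y$. Trees in the sense of
graph theory are called \emph{combinatorial trees}.

R\'emy's algorithm \cite{Remy} subdivides a uniformly chosen edge at each step and
attaches one leaf to the new vertex. The resulting trees, rescaled by a multiple of
$n^{-1/2}$, converge almost surely to the Brownian continuum random tree of Aldous
\cite{A1,A3}; see Curien and Haas \cite[Theorem~5]{CH13}. Haas and Stephenson
\cite{HS15,HS21} obtained scaling limits when the leaf is replaced by a fixed star or by
i.i.d.\ trees. Ross and Wen \cite{RW} attach a leaf only at every $\ell$th step. With
\begin{equation}\label{eq:alpha}
\alpha=\frac{\ell}{\ell+1}\quad\text{and}\quad c=\frac{\ell^\alpha}{\ell+1},
\end{equation}
their main theorem states that the trees, rescaled by $cn^{-\alpha}$, converge almost
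surely in the GHP sense. The limit is built by line-breaking from a Poisson process of
intensity $(\ell+1)t^\ell dt$.

The most general result of this kind that we know is due to S\'enizergues \cite{Sen}. He
attaches at step $n$ an arbitrary connected rooted graph with $a_n$ edges, and proves
almost sure GHP convergence provided that
\begin{equation}\label{eq:sen}
a_1+\dots+a_n=\theta n\bigl(1+O(n^{-\eps})\bigr)\quad\text{and}\quad
a_n\le n^{\theta'+o(1)}
\end{equation}
for some $\theta,\eps>0$ and $0\le\theta'<1/(\theta+1)$.

Here we drop all regularity assumptions on $(a_n)$. When the attached pieces are trees of
bounded height, and in particular when they are stars, we characterize the sequences for
which convergence holds. We then turn the convergence in the theorem of Ross and Wen into
exact asymptotics for the GHP distance, which is of order $n^{-\alpha/2}$.

\subsection{Main results}

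Fix any sequence $(G_n:n\ge1)$ of finite rooted combinatorial trees. Let $a_n\ge0$ be the
number of edges of $G_n$, and let $h_n$ be the maximum of $1$ and the height of $G_n$. Put
$h_0=1$.

\subsubsection*{Construction of the combinatorial trees}
The tree $\rT(0)$ has one edge and is rooted at an endpoint $v_0$. To obtain $\rT(n)$,
subdivide a uniformly chosen edge of $\rT(n-1)$ by a vertex $v_n$, and identify $v_n$ with
the root of a copy of $G_n$. Write $V_n$ for the vertex set of $\rT(n)$, $d_n$ for its
graph distance, and $\nu_n$ for the uniform probability measure on $V_n$. Define
\[
N_n=1+n+a_1+\dots+a_n,\qquad
s_n=\prod_{i=0}^{n-1}\Bigl(1+\frac1{N_i}\Bigr),\qquad
\sigma_n=\inf_{m\ge n}\frac{s_m}{h_m}.
\]
Thus $N_n$ is the number of edges of $\rT(n)$, and $s_n$ is the expected distance in
$\rT(n)$ between the two vertices of $\rT(0)$. We rescale distances by a fixed positive
sequence $(b_n)$ such that $b_n/s_n=b+O(n^{-1/2})$ for some $b>0$. One may simply take
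$b_n=s_n$.

\subsubsection*{Construction of the limiting real trees}
Start at time $\tau_0=1$ with a segment $\cT_0$, called block $0$, whose length is
exponential with mean $1$ and which is rooted at an end $v_0$. Let points fall on the
current tree as a Poisson process of unit intensity per unit length and unit time. Call
the $n$th point $v_n$ and its arrival time $\tau_n$. At that time, give the edges of $G_n$
independent exponential lengths of mean $1/\tau_n$, and glue the root of the resulting
real tree, called \emph{block} $n$, to $v_n$. This produces $\cT_n$. Let $(\cT,d)$ be the
completion of $\cT_\infty=\bigcup_n\cT_n$ for the length metric. We show below that
$\tau_n/b_n$ converges almost surely to some $Z\in(0,\infty)$, and we set
\[
\dlen=Z\cdot d.
\]

Our first result involves the following condition on a positive sequence $(r_n)$:
\begin{equation}\label{eq:cond}
\frac{\log N_n}{r_n}\to0\qquad\text{and}\qquad
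\sum_{n\ge1}\frac{a_n+1}{N_n\,r_n}<\infty .
\end{equation}

\begin{theorem}\label{thm:iff}
\leavevmode
\begin{enumerate}
\item[(i)] If \eqref{eq:cond} holds with $r_n=\sigma_n$, then almost surely $\cT$ is
compact and carries a probability measure $\mu$ such that
\[
(V_n,\,d_n/b_n,\,\nu_n)\to(\cT,\dlen,\mu)
\]
in the GHP sense. If also $\sum_n a_n/N_n=\infty$, then $\mu$ is carried by the leaves.
\item[(ii)] If \eqref{eq:cond} fails with $r_n=s_n$, then almost surely no subsequence of
$(V_n,d_n/b_n)$ converges in the GH sense.
\end{enumerate}
In particular, if $\sup_n h_n<\infty$, then almost sure GHP convergence holds if and only
if \eqref{eq:cond} holds with $r_n=s_n$.
\end{theorem}

Part (i) applies whenever $N_n=O(n)$ and $h_n=O(s_n/\log^2n)$. It therefore covers every
bounded sequence $(a_n)$, however sparse or irregular, and every sequence of trees
satisfying \eqref{eq:sen}. If $G_n$ is a star with $\lfloor\theta\log n\rfloor$ leaves,
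then $s_n\asymp(\log n)^{1/\theta}$, so convergence holds exactly when $\theta<1$.

Neither half of \eqref{eq:cond} implies the other. For stars with
$\lfloor\log n-\log n/\log\log n\rfloor$ leaves ($n$ large), we have
$s_n\asymp\log n\log\log n$, and only the first half holds. Only the second half holds if
$a_n=0$ except along a sequence of steps between which $s_n$ at least doubles, and at
which a star with $\lceil e^{s_n}\rceil$ leaves is attached.

To describe the speed of convergence, let $(B_x:x\in\cT)$ be Brownian motion indexed by
$(\cT,\dlen)$. That is, given the tree, $B$ is a centered Gaussian process with
$B_{v_0}=0$ and $\E(B_x-B_y)^2=\dlen(x,y)$. For bounded $(a_n)$ it has a continuous
version, as we check below. Put
\[
W(x,y)=B_x+B_y-2B_{x\wedge y}.
\]
This is the mass given to $[x,y]$ by white noise based on the length measure.

\begin{theorem}\label{thm:rate}
Suppose that $\sup_n a_n<\infty$ and $\sum_n a_n/n=\infty$. Let $D_n$ be the GH distance
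between $(V_n,d_n/b_n)$ and $(\cT,\dlen)$. Then
\begin{equation}\label{eq:clt}
\sqrt{b_n}\,D_n\to\frac12\max_{x,y\in\cT}|W(x,y)|
\end{equation}
in distribution, jointly with the limit tree, and almost surely
\begin{equation}\label{eq:lil}
\limsup_{n\to\infty}\sqrt{\frac{b_n}{\log\log n}}\;D_n=\sqrt{\frac{\diam(\cT,\dlen)}2}.
\end{equation}
If $\liminf_n(a_1+\dots+a_n)/n>0$, then both statements also hold when $D_n$ is the GHP
distance between $(V_n,d_n/b_n,\nu_n)$ and $(\cT,\dlen,\mu)$.
\end{theorem}

\begin{cor}\label{cor:RW}
Fix $\ell\ge1$, let $a_n=1$ if $\ell$ divides $n$ and $a_n=0$ otherwise, and recall
\eqref{eq:alpha}. Let $D_n$ be the GHP distance between $(V_n,cn^{-\alpha}d_n,\nu_n)$ and
its almost sure limit $(\cT,\dlen,\mu)$. Then
\[
n^{\alpha/2}D_n\xrightarrow{\ \mathrm d\ }\frac{\sqrt c}{2}\max_{x,y\in\cT}|W(x,y)|,
\qquad
\limsup_{n\to\infty}\frac{n^{\alpha/2}D_n}{\sqrt{\log\log n}}
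=\sqrt{\frac{c\,\diam(\cT,\dlen)}2}\quad\text{a.s.}
\]
\end{cor}

An almost sure limit is determined up to isometry by the sequence $(\rT(n))$. The
corollary therefore holds on every probability space on which the convergence of
\cite{RW} holds, and no choice of coupling can speed up that convergence. For $\ell=1$ it
shows that R\'emy's algorithm approaches the Brownian tree at speed $n^{-1/4}$. We know of
no earlier determination of the exact speed, even in this case.

The proofs have four main steps. First, we embed the combinatorial trees in $\cT$. Second,
we decide when $\cT$ is compact. A union bound over all vertices does not reach the sharp
condition, so blocks that double the size of the tree are treated separately. Third, we
show that in the setting of the last part of Theorem~\ref{thm:rate}, the measures converge
faster than the distances. Finally, we identify the fluctuations of the distances, and use
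the absence of symmetries in $\cT$ to show that the embedding is asymptotically the best
way to match the two spaces.

The next subsection states the key propositions and deduces the main results from them.
Section~\ref{sec:gh} collects facts about the GH and GHP metrics, and
Sections~\ref{sec:coupling}--\ref{sec:fluct} carry out the four steps. Before that, we
comment on related work and on what remains open.

Several of our tools come from earlier papers. The embedding is a continuous-time form of
the embellished trees of \cite{RW}; for R\'emy's algorithm such embeddings are classical,
see Pitman \cite[Chapter~7]{Pit}. The tree $\cT$ is a form of the line-breaking
construction in \cite{Sen}. The decomposition of the path to a uniform point into
independent pieces is due to Curien and Haas \cite{CH}. Chaining along a line-breaking
construction goes back to \cite{A1}. Blanc-Renaudie used it to obtain a compactness
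criterion for inhomogeneous continuum random trees \cite{BR1} and to study Gaussian fields
on them \cite{BR2}.

When the heights $h_n$ are unbounded, there is a gap between the two parts of
Theorem~\ref{thm:iff}. Closing it is akin to deciding when line-breaking with arbitrary
deterministic lengths gives a bounded tree. Amini, Devroye, Griffiths and Olver
\cite{ADGO} solved that problem for monotone lengths; see also \cite{CH,Haas}. We do not
treat blocks with cycles, which are allowed in \cite{Sen}. We also leave open the exact
speed of convergence outside the hypotheses of Theorem~\ref{thm:rate}.

\subsection{Proof outline of Theorems~\ref{thm:iff} and~\ref{thm:rate}}

In almost sure statements, the constants implied by $O(\cdot)$ and $\asymp$ may be random.
Write
\[
p_n=\frac{a_n}{N_n},\qquad u_n=\frac{a_n+1}{N_n}.
\]
Since $1-p_n=(N_{n-1}+1)/N_n$, we have
\begin{equation}\label{eq:prod}
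\frac{N_n}{N_{n-1}}=\frac{1+1/N_{n-1}}{1-p_n}
\qquad\text{and}\qquad
\frac{s_n}{N_n}=\prod_{i=1}^n(1-p_i).
\end{equation}
If $a=\sup_n a_n$ is finite, then $n+1\le N_n\le(a+1)(n+1)$, and so
\begin{equation}\label{eq:poly}
(n+1)^{1/(a+1)}\le s_n\le n+1\qquad\text{and}\qquad s_{2n}\le2s_n .
\end{equation}

\subsubsection*{Embedded trees}
Mark on $\cT_n$ the two ends of $\cT_0$ and the vertices of blocks $1,\dots,n$, which
include $v_1,\dots,v_n$. The marks cut $\cT_n$ into $N_n$ segments, and so define a
labelled combinatorial tree. Part (a) of the next proposition allows us to call this tree
$\rT(n)$, so that $V_n\subset\cT$. Write $|f|$ for the $d$-length of an edge $f$. Let
$\cH_n$ be the $\sigma$-algebra generated by $\tau_0,\dots,\tau_n$ and the combinatorial
trees $\rT(0),\dots,\rT(n)$, and put
\[
Y_n(x,y)=d_n(x,y)-\tau_n\,d(x,y),\qquad x,y\in V_n .
\]

\begin{prop}\label{prop:coupling}
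\leavevmode
\begin{enumerate}
\item[(a)] Given $\cH_n$, the variables $\tau_n|f|$, for $f$ an edge of $\rT(n)$, are
independent standard exponentials, and the edge containing $v_{n+1}$ is uniform.
\item[(b)] The limit $Z=\lim\tau_n/b_n\in(0,\infty)$ exists almost surely. The difference
$\tau_n/b_n-Z$ is $O(n^{-1/2})$ in probability and $O(\sqrt{n^{-1}\log\log n})$ almost
surely.
\item[(c)] Almost surely, uniformly in $n\ge1$, in $x,y\in V_n$ and in edges $f$ of
$\rT(n)$,
\[
|Y_n(x,y)|=O\Bigl(\sqrt{\tau_nd(x,y)\log N_n}+\log N_n\Bigr),\qquad
|f|=O\Bigl(\frac{\log N_n}{s_n}\Bigr).
\]
\item[(d)] If $s_n\to\infty$, then almost surely $V_\infty=\bigcup_nV_n$ is dense in
$\cT$, and $d_n(x,y)/b_n\to\dlen(x,y)$ for all $x,y\in V_\infty$.
\end{enumerate}
\end{prop}

\subsubsection*{Cells}
Let $f$ be an edge of $\rT(k)$ with endpoints $f^-$ and $f^+$, where $f^-$ is nearer to
the root. The \emph{cell} $K_f$ is the set of points of $\cT$ whose nearest point in
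$\cT_k$ lies in $(f^-,f^+]$. Almost surely no block is glued at a point of $V_k$ after
step $k$. Hence the cells of $\rT(k)$ partition $\cT\setminus\{v_0\}$, the set
$K_f^\circ=K_f\setminus\{f^+\}$ is open, and $\overline K_f=K_f\cup\{f^-\}$ is a subtree
rooted at $f^-$. Let $\delta_k$ be the largest $d$-diameter of a cell of $\rT(k)$.

\begin{prop}\label{prop:compact}
The following hold almost surely.
\begin{enumerate}
\item[(a)] If \eqref{eq:cond} holds with $r_n=\sigma_n$, then $\delta_k\to0$, and so $\cT$
is compact.
\item[(b)] If $\sup_n a_n<\infty$, then $\delta_k=O(s_k^{-1}\log k)$.
\item[(c)] If \eqref{eq:cond} fails with $r_n=s_n$, then $\cT$ is not compact.
\end{enumerate}
\end{prop}

We regard $\nu_n$ as a measure on $\cT$, and write $\dH$ and $\dP$ for the Hausdorff and
Prokhorov distances in $(\cT,\dlen)$.

\begin{prop}\label{prop:measure}
The following hold almost surely.
\begin{enumerate}
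\item[(a)] If \eqref{eq:cond} holds with $r_n=\sigma_n$, then $\nu_n$ converges weakly to
a probability measure $\mu$. If also $\sum_np_n=\infty$, then $\mu$ is carried by the
leaves.
\item[(b)] If $\sup_n a_n<\infty$ and $\liminf_n(a_1+\dots+a_n)/n>0$, then
$\dP(\nu_n,\mu)=o(s_n^{-1/2})$.
\end{enumerate}
\end{prop}

Two more propositions are needed for Theorem~\ref{thm:rate}. Let $V\subset\cT$ be finite
and let $\Delta$ be a function on $V\times V$. Write $\|\Delta\|=\max|\Delta|$, and let
$\osc_k(\Delta)$ be the largest difference between two values of $\Delta$ on a common set
$\overline K_f\times\overline K_g$, where $f$ and $g$ are edges of $\rT(k)$. For $n\ge k$
put
\[
M_{k,n}=\max_{x,y\in V_k}|Y_n(x,y)|.
\]

\begin{prop}\label{prop:fluct}
Suppose that $\sup_n a_n<\infty$.
\begin{enumerate}
\item[(a)] For fixed $k$, $M_{k,n}/\sqrt{b_n}\to\max_{x,y\in V_k}|W(x,y)|$ in
distribution, jointly with the limit tree, and almost surely
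\[
\limsup_{n\to\infty}\frac{M_{k,n}}{\sqrt{b_n\log\log n}}=\sqrt{2\diam(V_k,\dlen)}.
\]
\item[(b)] As $k\to\infty$ along the powers of two, we have for each $\eps>0$
\[
\limsup_{n\to\infty}\PP\bigl(\osc_k(Y_n)>\eps\sqrt{b_n}\bigr)\to0,
\qquad
\limsup_{n\to\infty}\frac{\osc_k(Y_n)}{\sqrt{b_n\log\log n}}\to0\quad\text{a.s.}
\]
\end{enumerate}
\end{prop}

The GH distance is an infimum over all ways of matching two spaces. The last proposition
says that, for a small and slowly varying perturbation of $\dlen$, the obvious matching is
nearly optimal.

\begin{prop}\label{prop:rigid}
Suppose that $\sup_n a_n<\infty$ and $\sum_n a_n/n=\infty$. Almost surely, for every $k$
there is $\eps>0$ with the following property. If $V\subset\cT$ is finite with
$\dH(V,\cT)<\eps$, and $d'$ is a metric on $V$ such that $\Delta=d'-\dlen$ satisfies
$\|\Delta\|<\eps$, then
\[
2\,\dgh\bigl((V,d'),(\cT,\dlen)\bigr)\ge\|\Delta\|-\osc_k(\Delta)-2\,\dH(V,\cT).
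\]
\end{prop}

We now deduce the main results. Both proofs use the identity
\begin{equation}\label{eq:Delta}
\Delta_n:=\frac{d_n}{b_n}-\dlen=\frac{Y_n}{b_n}+\Bigl(\frac{\tau_n}{b_n}-Z\Bigr)d
\qquad\text{on }V_n\times V_n .
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:iff}}]
(i) By Proposition~\ref{prop:compact}(a), $\cT$ is compact and
$\dH(V_n,\cT)\le Z\delta_n\to0$. Since $\sigma_n\le s_n$, we have $\log N_n=o(s_n)$. So
\eqref{eq:Delta} and Proposition~\ref{prop:coupling}(b,c) give $\|\Delta_n\|\to0$. The
claim follows from Proposition~\ref{prop:measure}(a) and the standard bound in
Fact~\ref{fact:upper} below.

(ii) It suffices to find $\eps>0$ such that the largest size of an $\eps$-separated subset
of $(V_n,d_n/b_n)$ tends to infinity. If $(s_n)$ is bounded, then $V_n$ itself is
$1/\sup_mb_m$-separated. Suppose that $s_n\to\infty$. By
Proposition~\ref{prop:compact}(c), the complete space $\cT$ is not totally bounded, so its
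dense subset $V_\infty$ contains an infinite set that is $2\eps$-separated for $\dlen$,
for some $\eps>0$. By Proposition~\ref{prop:coupling}(d), each finite part of this set is
$\eps$-separated for $d_n/b_n$ once $n$ is large.

Finally, if $(h_n)$ is bounded, then $\sigma_n\asymp s_n$, so exactly one of (i) and (ii)
applies.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:rate}}]
By \eqref{eq:poly}, Theorem~\ref{thm:iff}(i) applies. By \eqref{eq:poly} and
Proposition~\ref{prop:compact}(b), the cells of $\rT(k)$ cover $\cT$ with $O(k)$ sets
whose diameters decay polynomially in $k$. Dudley's entropy criterion then gives a
continuous version of $B$, and hence of $W$.

Consider first the GH distance, and put
\[
\eps_n=|\tau_n/b_n-Z|\diam(\cT,d)+Z\delta_n .
\]
As $\sum_np_n=\infty$, \eqref{eq:prod} gives $s_n=o(n)$. By
Propositions~\ref{prop:coupling}(b) and~\ref{prop:compact}(b), therefore,
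\begin{equation}\label{eq:negl}
\sqrt{b_n}\,\eps_n\to0\text{ in probability},\qquad
\sqrt{b_n/\log\log n}\;\eps_n\to0\text{ almost surely}.
\end{equation}
Fix $k$. Each $\overline K_f$ meets $V_k$, so
$M_{k,n}\le\|Y_n\|\le M_{k,n}+\osc_k(Y_n)$. Bound $D_n$ from above by
Fact~\ref{fact:upper}, and from below by Proposition~\ref{prop:rigid}, which applies for
large $n$ because $\|\Delta_n\|\to0$ and $\delta_n\to0$. With \eqref{eq:Delta}, this shows
that almost surely, for all large $n$,
\begin{equation}\label{eq:sandwich}
|2b_nD_n-M_{k,n}|\le\osc_k(Y_n)+3b_n\eps_n .
\end{equation}
Since $V_\infty$ is dense, as $k\to\infty$ we have
$\max_{V_k\times V_k}|W|\to\max_{\cT\times\cT}|W|$ and
$\diam(V_k,\dlen)\to\diam(\cT,\dlen)$. Let $n\to\infty$ in \eqref{eq:sandwich}, and then
let $k\to\infty$ along the powers of two. By \eqref{eq:negl} and
Proposition~\ref{prop:fluct} we obtain \eqref{eq:lil}, and also \eqref{eq:clt} by the
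usual approximation theorem for weak limits \cite[Theorem~3.2]{Bil}.

For the GHP distance, add $\dP(\nu_n,\mu)$ to $\eps_n$. Then \eqref{eq:negl} still holds
by Proposition~\ref{prop:measure}(b), and \eqref{eq:sandwich} still holds by
Fact~\ref{fact:upper} and the inequality $\dghp\ge\dgh$. The rest of the proof is
unchanged.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:RW}}]
By \eqref{eq:prod} and Stirling's formula,
\[
s_n=N_n\prod_{j=1}^{\lfloor n/\ell\rfloor}\frac{j(\ell+1)}{j(\ell+1)+1}
=\Gamma\Bigl(1+\frac1{\ell+1}\Bigr)\frac{n^\alpha}{c}\bigl(1+O(1/n)\bigr).
\]
So Theorem~\ref{thm:rate} applies with $b_n=n^\alpha/c$.
\end{proof}

\section{Gromov--Hausdorff--Prokhorov distance}\label{sec:gh}

In a metric space, let $S^\eps$ denote the $\eps$-neighborhood of a set $S$. The Hausdorff
distance $\dH(S,S')$ is the infimum of those $\eps$ for which $S\subset(S')^\eps$ and
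$S'\subset S^\eps$. The Prokhorov distance $\dP(\nu,\mu)$ between probability measures is
the infimum of those $\eps$ for which $\nu(S)\le\mu(S^\eps)+\eps$ for all Borel sets $S$;
it is symmetric in $\nu$ and $\mu$.

The distance $\dghp$ between two compact metric spaces with probability measures is the
infimum of $\max\{\dH,\dP\}$ over all isometric embeddings of the two spaces into a common
metric space. Omitting $\dP$ gives $\dgh$. A \emph{correspondence} between $(X,\rho)$ and
$(X',\rho')$ is a set $R\subset X\times X'$ that projects onto both factors. Its
\emph{distortion} is
\[
\dis R=\sup\{|\rho(x,y)-\rho'(x',y')|:(x,x'),(y,y')\in R\},
\]
and $2\dgh=\inf_R\dis R$. See Miermont \cite[Section~6]{Mi} for these notions. Ross and
Wen work with a variant of $\dghp$ defined through correspondences. By
\cite[Proposition~6]{Mi}, it lies between $\dgh$ and $\dghp$, so our results for $\dghp$
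hold for it too.

\begin{fact}\label{fact:upper}
Let $(X,\rho)$ be compact, let $d'$ be a metric on a finite set $V\subset X$, and put
$\Delta=d'-\rho$ on $V\times V$. Let $\nu$ and $\mu$ be probability measures on $V$ and
$X$. Then
\begin{align*}
\dgh\bigl((V,d'),(X,\rho)\bigr)&\le\tfrac12\|\Delta\|+\dH(V,X),\\
\dghp\bigl((V,d',\nu),(X,\rho,\mu)\bigr)&\le\tfrac12\|\Delta\|+\max\{\dH(V,X),\dP(\nu,\mu)\}.
\end{align*}
\end{fact}

\begin{proof}
On the disjoint union of $V$ and $X$, let the distance from $v\in V$ to $x\in X$ be
$\min_{w\in V}\{d'(v,w)+\frac12\|\Delta\|+\rho(w,x)\}$. This extends $d'$ and $\rho$ to a
pseudometric, in which the two copies of each $v\in V$ are at distance
$\frac12\|\Delta\|$.
\end{proof}

\begin{lem}\label{lem:near}
Let $(X,\rho)$ be a compact metric space whose only isometry onto itself is the identity.
For every $\eta>0$ there is $\eps>0$ with the following property. If $V\subset X$
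satisfies $\dH(V,X)<\eps$, and $R$ is a correspondence between $(V,\rho)$ and $(X,\rho)$
with $\dis R<2\eps$, then $\rho(v,x)<\eta$ for all $(v,x)\in R$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $R_m$ with $\eps=1/m$. Along a subsequence, their
closures converge in the Hausdorff metric on $X\times X$. The limit is a correspondence
between $X$ and itself with zero distortion, and so it is the graph of an isometry. This
isometry moves some point by at least $\eta$, which is a contradiction.
\end{proof}

\section{Coupling the combinatorial trees with the real trees}\label{sec:coupling}

This section proves Proposition~\ref{prop:coupling}. We use two standard Chernoff bounds;
see \cite[Section~2.4]{BLM}. Let $\Sigma$ be a sum of $m$ independent standard
exponentials, and let $\Pi$ be a compensated Poisson process of rate $w$. Then for $z>0$,
using Doob's inequality for the second bound,
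\begin{equation}\label{eq:chernoff}
\PP\bigl(|\Sigma-m|>\sqrt{2mz}+z\bigr)\le2e^{-z},\qquad
\PP\Bigl(\sup_{t'\le t}|\Pi(t')|>\sqrt{2wtz}+z\Bigr)\le2e^{-z}.
\end{equation}

Let $C_n$ be the total $d$-length of $\cT_n$. Let $\mathbf w_n$ be the vector of the $a_n$
edge-lengths of block $n$ at its creation, divided by $C_n$, and let $|\mathbf w_n|$ be
the sum of its entries. Let $\cG$ be the $\sigma$-algebra generated by all the $\tau_n$
and the edge-lengths of all the blocks at their creation.

\begin{lem}\label{lem:gamma}
\leavevmode
\begin{enumerate}
\item[(a)] Almost surely $\tau_nC_n/N_n\to1$.
\item[(b)] The variables $\eta_n=N_n\log(\tau_{n+1}/\tau_n)$, $n\ge0$, are independent
standard exponentials.
\item[(c)] The vectors $\mathbf w_1,\mathbf w_2,\dots$ are independent, and
$(\mathbf w_n,1-|\mathbf w_n|)$ has the Dirichlet law with parameters
$(1,\dots,1,N_{n-1}+1)$.
\item[(d)] Given $\cG$, the points $v_1,v_2,\dots$ are independent, and $v_n$ is uniform
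for the length measure on the disjoint union of blocks $0,\dots,n-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Make a list that starts with the length of $\cT_0$. For $n=1,2,\dots$ in turn, append
$(\tau_n-\tau_{n-1})C_{n-1}$, and then the $a_n$ edge-lengths of block $n$ multiplied by
$\tau_n$. By construction, the entries $E_1,E_2,\dots$ are independent standard
exponentials, and they generate $\cG$. Given the past and $\tau_n$, the point $v_n$ is
uniform, and the later entries are independent of its position. This proves (d).

Put $\Sigma_i=E_1+\dots+E_i$. By induction,
\[
\tau_nC_n=\Sigma_{N_n}\qquad\text{and}\qquad\tau_{n+1}C_n=\Sigma_{N_n+1}.
\]
So (a) is the law of large numbers, and the law in (c) is the usual gamma representation
of a Dirichlet vector. The ratios $\Sigma_i/\Sigma_{i+1}$ are independent with laws
$\mathrm{Beta}(i,1)$. Now (b) follows from
$\tau_n/\tau_{n+1}=\Sigma_{N_n}/\Sigma_{N_n+1}$. The independence in (c) holds because
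$\mathbf w_n$ is a function of the ratios with $N_{n-1}<i<N_n$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:coupling}}]
(a) Suppose that, given $\cH_n$, the edge-lengths $(x_f)$ are independent exponentials of
rate $\tau_n$. This is true for $n=0$. Consider these lengths, the time $t=\tau_{n+1}$,
the edge $g$ containing $v_{n+1}$, and the position of $v_{n+1}$ on $g$. Their conditional
joint density is
\[
e^{-(t-\tau_n)\sum_fx_f}\prod_f\tau_ne^{-\tau_nx_f}
=\frac{\tau_n^{N_n}}{t^{N_n+1}}\prod_{i=1}^{N_n+1}te^{-tx_i'},\qquad t>\tau_n,
\]
where the $x_i'$ are the lengths after subdivision. The change of variables to $(x'_i)$
has Jacobian one. Thus $g$ is uniform and, given $(g,t)$, the $x_i'$ are independent
exponentials of rate $t$. So are the lengths in the new block, and (a) follows by
induction.

(b) By Lemma~\ref{lem:gamma}(b),
\[
\log\frac{\tau_n}{s_n}=\sum_{i<n}\frac{\eta_i-1}{N_i}
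+\sum_{i<n}\Bigl(\frac1{N_i}-\log\Bigl(1+\frac1{N_i}\Bigr)\Bigr).
\]
Since $\sum_{i\ge n}N_i^{-2}\le1/n$, both series converge, and the tail of the second is
$O(1/n)$. The tail $L_n=\sum_{i\ge n}(\eta_i-1)/N_i$ of the first is a reverse martingale.
From $\log\E e^{t(\eta_i-1)}\le t^2$ for $|t|\le1/2$ we get
$\E e^{\theta L_n}\le e^{\theta^2/n}$ for $|\theta|\le n/2$. Doob's inequality gives
\[
\PP\Bigl(\sup_{m\ge n}|L_m|>x\Bigr)\le2e^{-nx^2/4},\qquad0<x\le1 .
\]
This proves the bound in probability. For the almost sure bound, take $n=2^j$ and
$x=(8\cdot2^{-j}\log j)^{1/2}$, and apply the Borel--Cantelli lemma. Replacing $s_n$ by
$b_n$ changes the limit by a constant factor and adds an error $O(n^{-1/2})$.

(c) Put $z=4\log(N_n+1)$. By (a), \eqref{eq:chernoff}, a union bound and the
Borel--Cantelli lemma, almost surely for all large $n$ and all $x,y\in V_n$,
\[
|Y_n(x,y)|\le\sqrt{2d_n(x,y)z}+z\le\tfrac12d_n(x,y)+2z .
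\]
Taking $x,y$ adjacent bounds $|f|$. In general the display gives
$d_n(x,y)\le2\tau_nd(x,y)+4z$, and hence $|Y_n(x,y)|\le2\sqrt{\tau_nd(x,y)z}+4z$.

(d) Here $\tau_n\to\infty$ by (b), so the points $v_n$ are dense in every block. For
$x,y\in V_k$ and $n\ge k$, the difference $d_n(x,y)-d_k(x,y)$ counts the points that fall
on $[x,y]$ during $(\tau_k,\tau_n]$. Thus
\begin{equation}\label{eq:poisson}
Y_n(x,y)=Y_k(x,y)+\Pi^k_{x,y}(\tau_n-\tau_k),
\end{equation}
where, given the whole construction up to time $\tau_k$, the process $\Pi^k_{x,y}$ is a
compensated Poisson process of rate $d(x,y)$. The law of large numbers completes the
proof.
\end{proof}

\section{Compactness of the limit}\label{sec:compact}

We prove Proposition~\ref{prop:compact}. Section~\ref{sec:path} describes the path from
the root to a given vertex. Sections~\ref{sec:suff} and~\ref{sec:nec} use this description
for sufficiency and necessity.

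\subsection{The path to a vertex}\label{sec:path}

For $x\in\cT_\infty$ and $i\ge1$, let $\lambda_i(x)$ be the $d$-length of the part of
$[v_0,x]$ that lies in block $i$, multiplied by $N_i/(s_iC_i)$. We say that $x$
\emph{uses} block $i$ if $\lambda_i(x)>0$. By Lemma~\ref{lem:gamma}(a) and
Proposition~\ref{prop:coupling}(b), the factor $N_i/(s_iC_i)$ has a positive finite limit.
So almost surely, uniformly in $k\ge0$ and $x\in\cT_\infty$,
\begin{equation}\label{eq:bilip}
d(x,\cT_k)\asymp\sum_{i>k}\lambda_i(x).
\end{equation}
The next lemma adapts the description of a uniform point in \cite[Section~1.2]{CH}.

\begin{lem}\label{lem:path}
Let $y$ be a fixed vertex of $G_n$, possibly its root, viewed as a point of block $n$.
Then $\lambda_1(y),\dots,\lambda_n(y)$ are independent. For $i<n$ and
$0\le\theta\le\sigma_i/2$,
\[
\PP(\lambda_i(y)>0)=p_i,\qquad
\PP\Bigl(\lambda_i(y)>\frac1{2s_i}\Bigr)\ge\frac{p_i}2,\qquad
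\E e^{\theta\lambda_i(y)}\le e^{p_i}.
\]
Moreover, $\E e^{\theta\lambda_n(y)}\le2$ for $0\le\theta\le\sigma_n/2$.
\end{lem}

\begin{proof}
For $i<n$ we have $\lambda_i(y)=\lambda_i(v_n)$. Condition on $\cG$ and use
Lemma~\ref{lem:gamma}(d). With probability $|\mathbf w_i|$, a uniform point of $\cT_i$ is
a uniform point of block $i$, and then its projection on $\cT_{i-1}$ is $v_i$. Otherwise
it lies in $\cT_{i-1}$. In both cases its projection is a uniform point of $\cT_{i-1}$,
independent of $v_1,\dots,v_{i-1}$ and of the distance travelled in block $i$. By
induction, the $\lambda_i(y)$ are independent given $\cG$, and the conditional law of
$\lambda_i(y)$ depends only on $\mathbf w_i$. By Lemma~\ref{lem:gamma}(c), they are also
independent unconditionally.

Let $i<n$. The path to $y$ uses block $i$ and leaves it from a given edge of $G_i$ with
probability $1/N_i$, which is the mean of the corresponding entry of $\mathbf w_i$. Hence
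$\PP(\lambda_i(y)>0)=p_i$. Conditioning on this edge raises its Dirichlet parameter from
$1$ to $2$, and cutting the edge at a uniform point replaces the $2$ by $(1,1)$. So
$s_i\lambda_i(y)/N_i$ has conditional law $\mathrm{Beta}(h,N_i+1-h)$, where
$h\in[1,h_i]$ is the depth in $G_i$ of the far endpoint of the edge. This law dominates
$\mathrm{Beta}(1,N_i)$, which exceeds $1/(2N_i)$ with probability
$(1-1/(2N_i))^{N_i}\ge1/2$. This proves the second claim. Similarly, unless $y=v_n$, the
variable $s_n\lambda_n(y)/N_n$ has law $\mathrm{Beta}(h,N_n-h)$ for some $h\le h_n$.

If $\beta$ has law $\mathrm{Beta}(h,N-h)$ with $N\ge N_i$ and $1\le h\le h_i$, then
\[
\E\beta^r=\frac{h(h+1)\cdots(h+r-1)}{N(N+1)\cdots(N+r-1)}\le r!\Bigl(\frac{h_i}{N_i}\Bigr)^r .
\]
Thus $\E\exp(\theta N_i\beta/s_i)\le\sum_{r\ge0}(\theta h_i/s_i)^r\le2$ for
$0\le\theta\le\sigma_i/2$. The two exponential bounds follow, since
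$1-p_i+2p_i\le e^{p_i}$.
\end{proof}

\subsection{Height bound}\label{sec:suff}

Throughout this subsection, assume \eqref{eq:cond} with $r_n=\sigma_n$. Then $\sigma_n$
increases to infinity. Let $m_j=\max\{n\ge0:\sigma_n<2^{j+1}\}$ for $j\ge0$. For $j\ge1$
put
\[
\theta_j=2^{j-1},\qquad
\Lambda_j(x)=\sum_{m_{j-1}<i\le m_j}\lambda_i(x),\qquad
Q_j=\sum_{i=1}^{m_j}u_i .
\]
Every $i>m_{j-1}$ has $\theta_j\le\sigma_i/2$, so Lemma~\ref{lem:path} applies to the
terms of $\Lambda_j$ with $\theta=\theta_j$. Also,
\begin{equation}\label{eq:Q}
\sum_{j\ge1}2^{-j}Q_j\le4\sum_{i\ge1}\frac{u_i}{\sigma_i}<\infty .
\end{equation}
Call block $n$ \emph{large} if $p_n\ge1/2$, and let $\cL$ be the set of such $n$. We cut
each path at the last large block that it uses. The first lemma controls the part before
the cut. It rests on the fact that large blocks tend to descend from one another.

\begin{lem}\label{lem:large}
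Let $H_j=\sup_{n\in\cL}\Lambda_j(v_n)$, with $H_j=0$ if $\cL$ is empty. Almost surely
$\sum_jH_j<\infty$.
\end{lem}

\begin{proof}
If $v_n$ uses a large block $i>m_j$, then $i<n$ and $\Lambda_j(v_n)=\Lambda_j(v_i)$. So
the supremum may be restricted to those $n$ for which $v_n$ uses no such block. By
Lemma~\ref{lem:path}, this event is independent of $\Lambda_j(v_n)$, and
$\E e^{\theta_j\Lambda_j(v_n)}\le e^{Q_j}$. If $n$ is the $r$th element of $\cL$ after
$m_j$, the event has probability at most $2^{1-r}$. At most $2Q_j$ elements of $\cL$ lie
in $[1,m_j]$. Hence
\[
\E e^{\theta_jH_j}\le1+(2Q_j+2)e^{Q_j}\le3e^{2Q_j}.
\]
Jensen's inequality gives $\E H_j\le2^{1-j}(2Q_j+\log3)$, which is summable by
\eqref{eq:Q}.
\end{proof}

For the part after the cut, let $\cX_r$ be the set of $x\in\cT_\infty$ that use no large
block of index greater than $m_r$. Define
\[
U_{r,j}=\sup_{x\in\cX_r}\Lambda_j(x)\quad(1\le r\le j),\qquad U_r=\sum_{j\ge r}U_{r,j}.
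\]

\begin{lem}\label{lem:small}
Almost surely, for all large $r$,
\begin{equation}\label{eq:Ur}
U_r\le2^{2-r}\log(3N_{m_r})+\sum_{j\ge r}2^{1-j}(6Q_j+j).
\end{equation}
In particular, $U_r\to0$ almost surely.
\end{lem}

\begin{proof}
Suppose that $x\in\cX_r$ and $\Lambda_j(x)>0$. Let $n$ be the last block in
$(m_{j-1},m_j]$ used by $x$. The part of $[v_0,x]$ in block $n$ is contained in $[v_n,y]$
for one of the $a_n$ non-root vertices $y$ of $G_n$. Then $y\in\cX_r$ and
$\Lambda_j(y)\ge\Lambda_j(x)$. Therefore, with $y$ running over these vertices,
\[
\E e^{\theta_jU_{r,j}}\le1+\sum_{m_{j-1}<n\le m_j}\sum_y
\E\bigl[e^{\theta_j\Lambda_j(y)}\mathbf 1_{\{y\in\cX_r\}}\bigr].
\]
If $j=r$, then Lemma~\ref{lem:path} bounds the double sum by $2e^{Q_j}N_{m_r}$.

If $j>r$, then only $n\notin\cL$ contribute. By Lemma~\ref{lem:path}, the contribution of
such an $n$ is at most
\[
2e^{Q_j}p_nN_n\prod_{i\in(m_r,n]\cap\cL}(1-p_i).
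\]
We have $1/N_{i-1}\le2u_i$ for all $i$, and $(1-p_i)^{-1}\le e^{2u_i}$ for $i\notin\cL$.
So \eqref{eq:prod} gives
\[
N_n\prod_{i\in(m_r,n]\cap\cL}(1-p_i)
=N_{m_r}\prod_{i\in(m_r,n]}\Bigl(1+\frac1{N_{i-1}}\Bigr)
\prod_{i\in(m_r,n]\setminus\cL}\frac1{1-p_i}\le N_{m_r}e^{4Q_j}.
\]
The double sum is thus at most $2Q_je^{5Q_j}N_{m_r}$.

In both cases $\E e^{\theta_jU_{r,j}}\le3N_{m_r}e^{6Q_j}$, and so
\[
\PP\bigl(\theta_jU_{r,j}>\log(3N_{m_r})+6Q_j+j\bigr)\le e^{-j}.
\]
This is summable over all pairs $1\le r\le j$, and \eqref{eq:Ur} follows from the
Borel--Cantelli lemma. The first term in \eqref{eq:Ur} tends to zero because
$\log N_{m_r}=o(\sigma_{m_r})=o(2^r)$. The second does so by \eqref{eq:Q}.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:compact}(a,b)}]
Let $x\in\cT_\infty$. If $x\in\cX_r$, then $\sum_{j\ge r}\Lambda_j(x)\le U_r$. Otherwise,
the last large block $n$ used by $x$ lies in $(m_{q-1},m_q]$ for some $q>r$. In that case
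$x\in\cX_q$, and $\Lambda_j(x)=\Lambda_j(v_n)\le H_j$ for $j<q$. Hence
\[
\sup_{x\in\cT_\infty}\sum_{j\ge r}\Lambda_j(x)\le\sum_{j\ge r}H_j+\sup_{q\ge r}U_q,
\]
which tends to zero by Lemmas~\ref{lem:large} and~\ref{lem:small}. By \eqref{eq:bilip},
$\sup_{x\in\cT}d(x,\cT_k)\to0$. By Proposition~\ref{prop:coupling}(c),
\begin{equation}\label{eq:delta}
\delta_k\le2\sup_{x\in\cT}d(x,\cT_k)+O(s_k^{-1}\log N_k),
\end{equation}
and (a) follows.

Now let $(a_n)$ be bounded. Then $\sigma_n\asymp s_n$, and \eqref{eq:cond} holds by
\eqref{eq:poly}. The set $\cL$ is finite, so $\cX_r=\cT_\infty$ for large $r$. Also
\eqref{eq:poly} gives $\log N_{m_j}=O(j)$ and $Q_j=O(j)$, so $U_r=O(r2^{-r})$ by
\eqref{eq:Ur}. If $m_{r-1}\le k<m_r$, then $s_k\asymp2^r$, and \eqref{eq:bilip} gives
$\sup_xd(x,\cT_k)=O(U_r)=O(s_k^{-1}\log k)$. Now (b) follows from \eqref{eq:delta}.
\end{proof}

\subsection{Necessity of the condition}\label{sec:nec}

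\begin{proof}[{\bf Proof of Proposition~\ref{prop:compact}(c)}]
Suppose first that $\log N_n\ge2\eps s_n$ for some $\eps>0$ and infinitely many $n$. Put
$A_n=a_1+\dots+a_n$. Since $N_i\le1+i+A_n$ for $i\le n$, a telescoping product gives
$s_n\ge N_n/(1+A_n)$. Along our subsequence, therefore,
\[
\sum_{i\le n}a_ie^{-\eps s_i}\ge A_ne^{-\eps s_n}
\ge\Bigl(\frac{2\eps N_n}{\log N_n}-1\Bigr)N_n^{-1/2}\to\infty .
\]
The edge-lengths of the blocks, each multiplied by its creation time $\tau_i$, are
independent standard exponentials. By the second Borel--Cantelli lemma, infinitely many
blocks $i$ have an edge longer than $\eps s_i/\tau_i$. These lengths are bounded away from
zero, so the midpoints of these edges form an infinite separated set. Thus $\cT$ is not
compact.

Suppose next that $\sum_nu_n/s_n=\infty$. Since $1/(N_ns_n)\le2(1/s_n-1/s_{n+1})$, we have
$\sum_np_n/s_n=\infty$. By Lemma~\ref{lem:path}, $\sum_{i<n}\lambda_i(v_n)$ stochastically
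dominates $\sum_{i<n}I_i/(2s_i)$, where the $I_i$ are independent Bernoulli variables with
means $p_i/2$. The mean of the latter sum tends to infinity, and its variance is at most
its mean. So it tends to infinity in probability. By \eqref{eq:bilip}, $\cT$ is almost
surely unbounded.
\end{proof}

\section{Convergence of the measures}\label{sec:measure}

We prove Proposition~\ref{prop:measure}, assuming throughout that \eqref{eq:cond} holds
with $r_n=\sigma_n$.

\subsection{A P\'olya urn}

For an $\cH_k$-measurable set $F$ of edges of $\rT(k)$, put $K_F=\bigcup_{f\in F}K_f$ and
\[
X_n(F)=\frac{\#(V_n\cap K_F)}{N_n},\qquad n\ge k.
\]
This is the proportion of the edges of $\rT(n)$ whose interior lies in $K_F$, and it
satisfies $0\le X_n(F)-\nu_n(K_F)\le1/N_n$. We have $X_k(F)=\#F/N_k$ and
\begin{equation}\label{eq:urn}
X_n(F)-X_{n-1}(F)=u_n\bigl(\mathbf 1_{\{v_n\in K_F\}}-X_{n-1}(F)\bigr).
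\end{equation}
By Proposition~\ref{prop:coupling}(a), $X_n(F)$ is a bounded $(\cH_n)$-martingale. Call
its limit $X_\infty(F)$.

\begin{proof}[{\bf Proof of Proposition~\ref{prop:measure}(a)}]
For each $k$, the $\nu_n$-masses of the cells of $\rT(k)$ converge. Since $\delta_k\to0$,
the sequence $(\nu_n)$ is Cauchy for $\dP$. Let $\mu$ be its limit.

Fix a vertex $v\in V_k$ and $m\ge k$. The union of $\{v\}$ and the sets $K_g^\circ$, over
the edges $g$ of $\rT(m)$ incident to $v$, is open. The number $\deg v$ of these edges
does not depend on $m$. The portmanteau theorem and the martingale property give
$\E\mu(\{v\})\le(\deg v)/N_m$, which tends to zero. So $\mu(V_\infty)=0$ almost surely. By
the portmanteau theorem again, $\mu(K_f)=\mu(K_f^\circ)\le X_\infty(\{f\})$. Both sides
sum to one over the edges $f$ of $\rT(k)$, so
\begin{equation}\label{eq:mass}
\mu(K_F)=X_\infty(F).
\end{equation}

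The expected number of edges of $\rT(m)$ contained in $\cT_k$ is $N_ks_m/s_k$, and their
cells cover $\cT_k\setminus\{v_0\}$. By \eqref{eq:mass} and \eqref{eq:prod},
\[
\E\mu(\cT_k)\le\frac{N_ks_m}{s_kN_m}=\prod_{k<i\le m}(1-p_i).
\]
If $\sum_np_n=\infty$, it follows that $\mu(\cT_\infty)=0$. Every point outside the dense
connected set $\cT_\infty$ is a leaf.
\end{proof}

\subsection{Speed of convergence}

Now let $a=\sup_na_n$ be finite and put $\kappa=(a+1)^2$, so that
$\sum_{i>n}u_i^2\le\kappa/n$.

\begin{lem}\label{lem:urn}
For $1\le k\le n$, $t>0$ and $F$ as above,
\begin{align}
\PP\bigl(X_n(F)-\mu(K_F)>t\bigm|\cH_k\bigr)&\le\exp(-2nt^2/\kappa),\label{eq:azuma}\\
\PP\Bigl(\mu(K_F)\le\frac{\#F}{2N_k}\Bigm|\cH_k\Bigr)
&\le\exp\Bigl(-\frac{k\,\#F}{8\kappa N_k}\Bigr).\label{eq:lower}
\end{align}
\end{lem}

\begin{proof}
In view of \eqref{eq:urn} and \eqref{eq:mass}, the first bound is the Azuma--Hoeffding
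inequality. For the second, write $X_i=X_i(F)$. For $\theta\ge0$, the inequality
$1-e^{-y}\ge y-y^2/2$ gives
\[
\E[e^{-\theta X_i}\mid\cH_{i-1}]
=e^{-\theta(1-u_i)X_{i-1}}\bigl(1-X_{i-1}(1-e^{-\theta u_i})\bigr)
\le e^{-(\theta-\theta^2u_i^2/2)X_{i-1}}.
\]
Start with $\theta=k/(2\kappa)$ at a time $m>k$, and iterate back to time $k$. In total
the parameter decreases by at most $\theta^2\kappa/(2k)=\theta/4$. Letting $m\to\infty$
yields $\E[e^{-\theta X_\infty}\mid\cH_k]\le e^{-3\theta X_k/4}$, and \eqref{eq:lower}
follows from Markov's inequality.
\end{proof}

Adding up the errors of the individual cells would not give a good enough bound on $\dP$.
Instead we compare the error of a set with the mass gained by enlarging it. The error
grows like the square root of the size of the boundary, while the gain grows linearly.

\begin{proof}[{\bf Proof of Proposition~\ref{prop:measure}(b)}]
By the density assumption, there is $\gamma\in(0,1)$ with $N_i\ge i/\gamma$ for large $i$.
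Hence $s_n/s_k=O((n/k)^\gamma)$ for $1\le k\le n$. For large $n$, let
$m=\lceil\log^2n\rceil$, and let $k$ be the least integer with $s_k\ge s_n^{1/2}\log^4n$.
Then $k/n=O((s_n^{-1/2}\log^4n)^{1/\gamma})$. By \eqref{eq:poly} and
Proposition~\ref{prop:compact}(b), almost surely
\begin{equation}\label{eq:choice}
\frac{N_k\log n}{n}=o(s_n^{-1/2})\qquad\text{and}\qquad m\delta_k=o(s_n^{-1/2}).
\end{equation}
Also $m\le N_k\le n$ for large $n$.

Identify each edge $f$ of $\rT(k)$ with the vertex $f^+$. Since $v_0$ has degree one,
these vertices form a tree, in which each vertex has at most $a+1$ children. Repeatedly
choose a deepest vertex whose remaining subtree has at least $m$ vertices, and remove this
subtree as one piece. Merge whatever is left at the end with an adjacent piece. This gives
an $\cH_k$-measurable partition into connected pieces with sizes in $[m,(a+2)m]$.
Contracting the pieces gives a tree $\mathsf Q$ with at most $n$ vertices and with degrees
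at most $(a+2)^2m$.

For a set $A$ of pieces, let $\beta(A)$ be the number of edges of $\mathsf Q$ between $A$
and its complement, and let $A^+$ consist of $A$ and its neighbors in $\mathsf Q$. We also
write $A$ for the corresponding set of edges of $\rT(k)$. A set is determined by its
boundary edges up to complementation, so at most $2n^\beta$ sets have $\beta(A)=\beta$.
We claim that almost surely, for all large $n$, every piece $P$ and every set $A$ satisfy
\begin{equation}\label{eq:good}
\mu(K_P)\ge\frac m{2N_k},\qquad
X_n(A)-\mu(K_A)\le\sqrt{\frac{2\kappa\beta(A)\log n}{n}}.
\end{equation}
Indeed, the second inequality is trivial if $\beta(A)=0$. So by Lemma~\ref{lem:urn}, the
probability that \eqref{eq:good} fails is at most
$n\exp(-km/(8\kappa N_k))+\sum_{\beta\ge1}2n^{-3\beta}$, which is summable in $n$.

Assume \eqref{eq:good}. The set $A^+\setminus A$ contains at least
$\beta(A)/((a+2)^2m)$ pieces. Maximizing over $\beta(A)$ in the last step, we obtain
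\[
X_n(A)-\mu(K_{A^+})\le\sqrt{\frac{2\kappa\beta(A)\log n}{n}}-\frac{\beta(A)}{2(a+2)^2N_k}
\le\kappa(a+2)^2\frac{N_k\log n}{n}.
\]
Given a Borel set $S\subset\cT$, let $A$ be the set of pieces $P$ such that $K_P$ meets
$S$. Then $\nu_n(S)\le X_n(A)+1/N_n$. Two adjacent pieces form a connected set of at most
$2(a+2)m$ edges, so every point of $K_{A^+}$ is within $d$-distance $2(a+2)m\delta_k$ of
$S$. Thus $\dP(\nu_n,\mu)=O(m\delta_k+n^{-1}N_k\log n)$, and \eqref{eq:choice} completes
the proof.
\end{proof}

\section{Fluctuations of distances}\label{sec:fluct}

In this section $(a_n)$ is bounded. We prove Proposition~\ref{prop:fluct} in the first two
subsections, and Proposition~\ref{prop:rigid} in the third.

\subsection{Finitely many vertices}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:fluct}(a)}]
Let $f$ run over the edges of $\rT(k)$, indexed by the labels of the vertices $f^+$. By
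Proposition~\ref{prop:coupling}(a), given $\cH_n$ the variables $Y_n(f^-,f^+)$ are
independent. Each is a sum of $d_n(f^-,f^+)$ independent copies of $1-E$, where $E$ is a
standard exponential. By Proposition~\ref{prop:coupling}(d), $d_n(f^-,f^+)/b_n\to Z|f|$.
Hence, for real numbers $t_f$ and any bounded variable $\zeta$ that is $\cH_m$-measurable
for some $m$,
\[
\E\Bigl[\zeta\exp\Bigl(\frac{\mathrm i}{\sqrt{b_n}}\sum_ft_fY_n(f^-,f^+)\Bigr)\Bigr]
\to\E\Bigl[\zeta\exp\Bigl(-\frac12\sum_ft_f^2Z|f|\Bigr)\Bigr].
\]
By approximation in $L^1$, the same holds for every bounded $\zeta$ that is measurable for
$\sigma(\bigcup_m\cH_m)$. The limit tree is measurable for this $\sigma$-algebra. So,
jointly with the tree, $(Y_n(f^-,f^+)/\sqrt{b_n})_f$ converges in distribution to
$(W(f^-,f^+))_f$. Both $Y_n$ and $W$ are additive along paths, and the first claim
follows.

For the second claim, fix $x,y\in V_k$ and use \eqref{eq:poisson}. The law of the iterated
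logarithm for a Poisson process gives
\[
\limsup_{t\to\infty}\frac{|\Pi^k_{x,y}(t)|}{\sqrt{t\log\log t}}=\sqrt{2d(x,y)}.
\]
No point falls strictly between $\tau_n$ and $\tau_{n+1}$. By Lemma~\ref{lem:gamma}(b),
$\tau_{n+1}-\tau_n=\tau_n(e^{\eta_n/N_n}-1)=O(\log n)$ almost surely. So the $\limsup$ is
unchanged when $t$ is restricted to the times $\tau_n-\tau_k$. Finally
$\tau_n\sim Zb_n$, and $\log\log\tau_n\sim\log\log n$ by \eqref{eq:poly}. Taking the
maximum over the finitely many pairs $x,y$ completes the proof.
\end{proof}

\subsection{Chaining}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:fluct}(b)}]
If $x\in K_f$ for an edge $f$ of $\rT(k)$, put $\pi_k(x)=f^-$. This is the last point of
$V_k$ strictly before $x$ on $[v_0,x]$. Put also $\pi_k(v_0)=v_0$, and let
\[
R_{k,n}=\max_{x\in V_n}|Y_n(\pi_k(x),x)|.
\]
For $x,x'\in V_n\cap\overline K_f$, additivity gives
\[
|Y_n(x,x')|=|Y_n(f^-,x)+Y_n(f^-,x')-2Y_n(f^-,x\wedge x')|\le4R_{k,n}.
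\]
If $y\in V_n$ and $z$ is the point of $[x,x']$ nearest to $y$, then
$z\in V_n\cap\overline K_f$ and $Y_n(x,y)-Y_n(x',y)=Y_n(x,z)-Y_n(x',z)$. It follows that
$\osc_k(Y_n)\le16R_{k,n}$, so it suffices to bound $R_{k,n}$.

Write $k_i=2^i$. With the notation of \eqref{eq:poisson}, define for $i\ge1$
\[
\Xi_i(t)=\max_{v\in V_{k_{i+1}}}\ \sup_{t'\le t}\bigl|\Pi^{k_{i+1}}_{\pi_{k_i}(v),v}(t')\bigr|.
\]
This is a maximum over $O(2^i)$ processes. Apply \eqref{eq:chernoff} to each of them with
its own rate $d(\pi_{k_i}(v),v)$, and then bound that rate by $\delta_{k_i}$. For
deterministic $t,z>0$ and a constant $C$, this gives
\begin{equation}\label{eq:Xi}
\PP\bigl(\Xi_i(t)>\sqrt{2\delta_{k_i}tz}+z\bigr)\le C2^ie^{-z}.
\end{equation}

Let $k_J\le n<k_{J+1}$ and $1\le j\le J$. For $x\in V_n$ put $x_i=\pi_{k_i}(x)$. Then
\[
Y_n(x_j,x)=\sum_{i=j}^{J-1}Y_n(x_i,x_{i+1})+Y_n(x_J,x),
\]
and for each $i$ either $x_i=x_{i+1}$ or $x_i=\pi_{k_i}(x_{i+1})$. By \eqref{eq:poly} and
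Proposition~\ref{prop:compact}(b), $\tau_{k_{i+1}}\delta_{k_i}=O(i)$. So
Proposition~\ref{prop:coupling}(c) gives $|Y_{k_{i+1}}(x_i,x_{i+1})|=O(i)$ and
$|Y_n(x_J,x)|=O(J)$. By \eqref{eq:poisson}, almost surely
\begin{equation}\label{eq:chain}
R_{k_j,n}\le\sum_{i=j}^{J-1}\Xi_i(\tau_n)+O(\log^2n).
\end{equation}
Note that $\log^2n=o(\sqrt{b_n})$. Note also that
$\rho_j:=\sum_{i\ge j}\sqrt{i\delta_{k_i}}$ tends to zero almost surely as $j\to\infty$,
since $\delta_{k_i}$ decays exponentially in $i$.

For the bound in probability, fix $L>0$ and take $t=Lb_n$ and $z=2i$ in \eqref{eq:Xi}.
Outside an event of probability at most $\PP(\tau_n>Lb_n)+C\sum_{i\ge j}(2/e^2)^i$, we get
\[
R_{k_j,n}\le2\rho_j\sqrt{Lb_n}+O(\log^2n).
\]
Let $n$, then $j$, and then $L$ tend to infinity.

For the almost sure bound, take $t=2^q$ and $z=2i+2\log q$. The bounds \eqref{eq:Xi} are
then summable over all $i,q\ge1$. So almost surely none of these events occurs once $i$ is
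large, whatever the value of $q$. Choose $q$ with $2^{q-1}<\tau_n\le2^q$, so that
$q=O(\log n)$. For large $j$, \eqref{eq:chain} now gives
\[
R_{k_j,n}=O\bigl(\rho_j\sqrt{b_n\log\log n}+\log^2n\bigr),
\]
with an implied constant that does not depend on $j$. This proves the second claim.
\end{proof}

\subsection{Optimality of the embedding}

\begin{lem}\label{lem:noiso}
Suppose that $\sum_na_n/n=\infty$. Almost surely, for every $k$ and every edge $f$ of
$\rT(k)$, the set $K_f^\circ$ contains a point $v_n$ with $n>k$ and $a_n\ge1$. Moreover,
the only isometry of $\cT$ onto itself is the identity.
\end{lem}

\begin{proof}
For $n>k$ we have $\PP(v_n\in K_f^\circ\mid\cH_{n-1})\ge1/N_{n-1}$. Since $(a_n)$ is
bounded, the sum of these bounds over the $n$ with $a_n\ge1$ diverges. The first claim
follows from the conditional Borel--Cantelli lemma. As $\delta_k\to0$, the branch points
of $\cT$ are therefore dense.

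Every branch point lies in $V_\infty$. Indeed, by density it separates three points of
some $V_n$ from one another, and so it is a vertex of $\rT(n)$. Distinct two-element
subsets of $V_n$ are joined by distinct sets of edges. By
Proposition~\ref{prop:coupling}(a), the corresponding distances are almost surely
distinct. An isometry permutes the branch points and preserves distances, so it maps each
unordered pair of branch points to itself. There are at least three branch points, so it
fixes each of them. By density it is the identity.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:rigid}}]
Fix $k$. For each edge $f$ of $\rT(k)$, choose $z_f=v_n\in K_f^\circ$ as in
Lemma~\ref{lem:noiso}. Let $O_f$ be a component of $\cT\setminus\{z_f\}$ that meets block
$n$. Its closure $O_f\cup\{z_f\}$ is compact and contained in $K_f$. Let $x_f$ be a point
of $O_f$ farthest from $z_f$, and put $\eta=\frac12\min_f\dlen(x_f,z_f)>0$. The open
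$\dlen$-ball of radius $2\eta$ about $x_f$ lies in $O_f$. If $f\ne g$, then a path from
$O_f$ to $O_g$ passes through $z_f$ and then through $z_g$. Therefore
\begin{equation}\label{eq:localdiam}
\dlen(x,y)\le\dlen(x_f,x_g)\qquad\text{for all }x\in O_f,\ y\in O_g .
\end{equation}

Choose $\eps\le\eta$ as in Lemma~\ref{lem:near} for the space $(\cT,\dlen)$. Let $V$, $d'$
and $\Delta$ be as in the proposition, and put $r=\dH(V,\cT)<\eta$. Let $R$ be a
correspondence between $(V,d')$ and $(\cT,\dlen)$. We must show that
\begin{equation}\label{eq:goal}
\dis R\ge\|\Delta\|-\osc_k(\Delta)-2r .
\end{equation}
We may assume that $\dis R<\|\Delta\|$. If $V$ is given the metric $\dlen$ instead of
$d'$, the distortion of $R$ is then less than $2\eps$. So $\dlen(v,x)<\eta$ for all
$(v,x)\in R$.

Choose $f$ and $g$ such that $|\Delta|$ attains its maximum on
$\overline K_f\times\overline K_g$. If $f=g$, then $\|\Delta\|\le\osc_k(\Delta)$, because
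$\Delta$ vanishes on the diagonal, and \eqref{eq:goal} is trivial. Let $f\ne g$.

Suppose first that $\Delta$ takes the value $\|\Delta\|$ on
$\overline K_f\times\overline K_g$. Choose $v,w\in V$ within distance $r$ of $x_f,x_g$
respectively, and then choose $(v,x),(w,y)\in R$. We have $v,x\in O_f$ and $w,y\in O_g$.
By \eqref{eq:localdiam},
\[
\dis R\ge d'(v,w)-\dlen(x_f,x_g)\ge\Delta(v,w)-2r\ge\|\Delta\|-\osc_k(\Delta)-2r .
\]
Suppose instead that $\Delta$ takes the value $-\|\Delta\|$ there. Choose
$(v,x_f),(w,x_g)\in R$. Then $v\in O_f$ and $w\in O_g$, and \eqref{eq:localdiam} gives
\[
\dis R\ge\dlen(x_f,x_g)-d'(v,w)\ge-\Delta(v,w)\ge\|\Delta\|-\osc_k(\Delta).
\]
In both cases \eqref{eq:goal} holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} D.~Aldous. The continuum random tree I. \emph{Ann. Probab.} 19 (1991), 1--28.

\bibitem{A3} D.~Aldous. The continuum random tree III. \emph{Ann. Probab.} 21 (1993),
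248--289.

\bibitem{ADGO} O.~Amini, L.~Devroye, S.~Griffiths and N.~Olver. Explosion and linear
transit times in infinite trees. \emph{Probab. Theory Related Fields} 167 (2017),
325--347.

\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}, 2nd ed. Wiley,
1999.

\bibitem{BR1} A.~Blanc-Renaudie. Compactness and fractal dimensions of inhomogeneous
continuum random trees. arXiv:2012.13058.

\bibitem{BR2} A.~Blanc-Renaudie. Looptree, fennec, and snake of ICRT. arXiv:2203.10891.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}.
Oxford University Press, 2013.

\bibitem{CH13} N.~Curien and B.~Haas. The stable trees are nested. \emph{Probab. Theory
Related Fields} 157 (2013), 847--883.

\bibitem{CH} N.~Curien and B.~Haas. Random trees constructed by aggregation. \emph{Ann.
Inst. Fourier} 67 (2017), 1963--2001.

\bibitem{Evans} S.~N.~Evans. \emph{Probability and Real Trees}. Lecture Notes in
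Mathematics 1920, Springer, 2008.

\bibitem{Haas} B.~Haas. Asymptotics of heights in random trees constructed by aggregation.
\emph{Electron. J. Probab.} 22 (2017). arXiv:1606.06536.

\bibitem{HS15} B.~Haas and R.~Stephenson. Scaling limits of $k$-ary growing trees.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 1314--1341.

\bibitem{HS21} B.~Haas and R.~Stephenson. Scaling limits of multi-type Markov branching
trees. \emph{Probab. Theory Related Fields} 180 (2021), 727--797.

\bibitem{Mi} G.~Miermont. Tessellations of random maps of arbitrary genus. \emph{Ann. Sci.
\'Ec. Norm. Sup\'er.} (4) 42 (2009), 725--781.

\bibitem{Pit} J.~Pitman. \emph{Combinatorial Stochastic Processes}. Lecture Notes in
Mathematics 1875, Springer, 2006.

\bibitem{Remy} J.-L.~R\'emy. Un proc\'ed\'e it\'eratif de d\'enombrement d'arbres binaires
et son application \`a leur g\'en\'eration al\'eatoire. \emph{RAIRO Inform. Th\'eor.} 19
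(1985), 179--195.

\bibitem{RW} N.~Ross and Y.~Wen. Scaling limits for some random trees constructed
inhomogeneously. \emph{Electron. J. Probab.} 23 (2018), no.~5, 1--35.

\bibitem{Sen} D.~S\'enizergues. Growing random graphs with a preferential attachment
structure. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 19 (2022), 259--309.

\end{thebibliography}

\end{document}
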